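\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cA}{\mathcal{A}}

\title{Testing Bipartiteness of a Subgraph of a Known Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the subgraph testing model of Goldreich and Ron, the tester knows a base graph with $m$ edges and asks which of them belong to an unknown subgraph.
We study query complexity of $\eps$-testing bipartiteness in this model.
It was known to be $\widetilde\Theta(\sqrt m)$ for some $\eps=1/\polylog m$, but the case of constant $\eps$ was open.
We show that the complexity is $m^{1/2-\Theta(\eps)}$.
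\begin{itemize}
\item There are base graphs of maximum degree 3 on which every adaptive two-sided tester needs $\Omega(m^{1/2-C\eps}/\log^6 m)$ queries, for all small enough $\eps$.
This is the first polynomial lower bound for constant $\eps$.
\item Every base graph has a one-sided tester with $\poly(1/\eps)\cdot m^{1/2-c\eps}\log m$ queries.
Thus, for constant $\eps$, knowledge of the base graph always allows one to beat the birthday bound, which is optimal in the bounded-degree model.
\end{itemize}
Here $c$ and $C$ are positive absolute constants.
We obtain the same bounds for testing cycle-freeness with one-sided error.
\end{abstract}

\section{Introduction}

The study of graph properties in property testing was started by Goldreich, Goldwasser and Ron~\cite{GGR}.
In the standard models, the tester knows next to nothing about the graph in advance.
Often, however, the graph is the working part of a network whose layout is known.
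This situation is captured by the \emph{subgraph testing model} of Goldreich and Ron~\cite{GR20}.

A problem in this model is given by a \emph{base graph} $G=(V,E)$ with $m$ edges, a graph property, and a \emph{proximity parameter} $\eps\in(0,1)$.
The input is a subset $F\subseteq E$, which we identify with the graph $(V,F)$.
We call the edges in $F$ \emph{open}, and the remaining ones \emph{closed}.
The tester has unrestricted access to $G$, and one query tells it whether an edge of its choice is open.
The input is \emph{$\eps$-far} from the property if the status of more than $\eps m$ edges has to be changed to obtain the property.
An \emph{$\eps$-tester} accepts each input that has the property, and rejects each $\eps$-far input, with probability at least $2/3$.
It has \emph{one-sided} error if it never rejects an input that has the property.
Unless stated otherwise, testers may be adaptive and have two-sided error.

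The basic question about the model is how much the knowledge of $G$ helps.
Bipartiteness is a natural test case.
When the graph is unknown, the best one can do is to run random walks until two of them collide, and this takes about $\sqrt m$ queries.
When $G$ is known, the tester sees all the potential odd cycles, and it can steer its walks towards each other.
On the other hand, a closed edge may block any route it plans.
In this paper we determine the outcome of this competition.

\paragraph{Prior work.}
Let us first recall the bounded-degree model, where an unknown $n$-vertex graph is accessed through its incidence lists.
Goldreich and Ron gave a one-sided tester for bipartiteness with $\sqrt n\cdot\poly(\eps^{-1}\log n)$ queries~\cite{GR99}, and proved that $\Omega(\sqrt n)$ queries are necessary already for constant $\eps$~\cite{GR02}.
Kaufman, Krivelevich and Ron~\cite{KKR} extended the tester to graphs of unbounded degree.
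Recently, Fei and Rubinfeld~\cite{FR} found a sharper analysis of it.
Czumaj et al.~\cite{CGRSSS} showed that testing cycle-freeness with one-sided error reduces to testing bipartiteness; its complexity is also $\widetilde\Theta(\sqrt n)$.

The subgraph model belongs to the family of massively parametrised problems surveyed by Newman~\cite{Newman}.
Other members are monotonicity testing on a known poset~\cite{FLNRRS} and testing orientations of a known graph~\cite{HLNT}.
A related search problem, finding a path in a random subgraph of a known graph, was studied by Angel et al.~\cite{ABOW}.

If the base graph has bounded degree, the tester of~\cite{GR99} can be run in the subgraph model.
Goldreich and Ron~\cite{GR20} proved a lower bound of $\widetilde\Omega(\sqrt m)$ for explicit bounded-degree base graphs and $\eps=1/\polylog m$.
Their proof embeds an arbitrary bounded-degree graph into a routing network.
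The network is larger than the embedded graph by at least a logarithmic factor, which forces $\eps$ to be sub-constant.
For 3-colourability they do get a linear lower bound with constant $\eps$, but for bipartiteness this case was left open.
As far as we know, neither an $m^{\Omega(1)}$ lower bound nor an $o(\sqrt m)$ upper bound for all base graphs was known for constant $\eps$.

\paragraph{Our results.}
We prove both of these bounds.
The first one shows that the problem remains polynomially hard.

\begin{thm}
\label{thm:lower}
There are constants $C,\eps_0>0$ with the following property.
For every large enough $m$, there is a base graph with $m$ edges and maximum degree 3 on which, for all $\eps\le\eps_0$, every $\eps$-tester for bipartiteness makes $\Omega(m^{1/2-C\eps}/\log^6 m)$ queries.
\end{thm}

The second one shows that the loss of order $\eps$ in the exponent is unavoidable, whatever the base graph and its degrees are.

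\begin{thm}
\label{thm:upper}
There is a constant $c>0$ such that, for every base graph with $m$ edges and every $\eps$, bipartiteness has a one-sided $\eps$-tester with $\poly(1/\eps)\cdot m^{1/2-c\eps}\log m$ queries.
\end{thm}

Hence, for $1/\polylog m\le\eps\le\eps_0$, the complexity on the hardest base graph is $m^{1/2-\Theta(\eps)}$ up to polylogarithmic factors.
In this range it is $\widetilde\Theta(\sqrt m)$ exactly when $\eps=O(\log\log m/\log m)$.
In particular, the bound of~\cite{GR20} does not extend to constant $\eps$.
We do not optimise $c$ and $C$, and our base graphs, unlike those of~\cite{GR20}, are obtained by a probabilistic argument.

We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.
We put a random switch of constant size at each vertex of a known, locally sparse graph.
As in~\cite{GR02}, the two input distributions differ only in the parities of cycles, and the main task is to show that no cycle can be found.
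For this we keep the explored set closed under short paths.
Such closures are a standard device in proof complexity~\cite{AR}; see also~\cite{ABLT} for the use of locally sparse graphs.
To reach the exponent $1/2$, we combine the closure with a spectral count of paths.

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}.
The tester runs random walks as in~\cite{GR99}, but it only waits until two of them come close in the base graph, and then tries to join them.
The new ingredient is a resampling test that discards useless near-collisions at a small cost.

In Section~\ref{sec:cycles}, we derive the same two bounds for one-sided testing of cycle-freeness.

\section{Preliminaries}

It is convenient to work with \emph{signed} graphs.
These are multigraphs in which every edge $e$ has a \emph{parity} $\chi(e)\in\{0,1\}$.
The parity of a walk is the sum of the parities of its edges modulo 2, and we speak of even and odd edges, walks and cycles accordingly.
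A signed graph is \emph{balanced} if it has no odd cycle, or, equivalently, no odd closed walk.
An ordinary graph is a signed graph with all edges odd, and it is balanced iff it is bipartite.
The parities in a signed base graph are known to the tester.

A colouring $\sigma\colon V\to\{0,1\}$ \emph{violates} an edge $uv$ if $\sigma(u)\oplus\sigma(v)\ne\chi(uv)$.
The \emph{frustration} $\fr(F)$ is the least number of edges of $F$ violated by a colouring.
It equals the least number of edges whose deletion makes $F$ balanced.
Thus, $F$ is $\eps$-far from balanced iff $\fr(F)>\eps m$.

The \emph{cycle rank} of a multigraph is the number of edges, minus the number of vertices, plus the number of components.
It is the least number of edges whose deletion leaves a forest.
We write $\log$ for the binary logarithm.
The next lemma is a variant of a lemma from~\cite{CGRSSS}.

\begin{lem}
\label{lem:random}
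Assign independent uniform parities to the edges of a multigraph of cycle rank $k$.
With probability at least $1-2^{-k/2}$, the frustration exceeds $k/30$.
\end{lem}

\begin{proof}
Repeatedly delete vertices of degree at most 1, and replace the two edges at a loopless vertex of degree 2 by one edge of their total parity.
This changes neither $k$ nor the frustration, and the parities stay independent and uniform.
In the end, each component is a single loop or has minimum degree at least 3, so there are at most $3k$ edges.
A $2^{-k}$ fraction of all assignments of parities is balanced.
An assignment of frustration at most $k/30$ is within Hamming distance $k/30$ of a balanced one.
Hence, the probability to get one is at most $2^{-k}\sum_{i\le k/30}\binom{3k}{i}\le 2^{-k}\cdot 2^{0.27k}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

We will construct a signed base graph $G_0$ of bounded degree and two distributions on its subgraphs: $\mu$ on balanced ones, and $\nu$ on ones that are usually far from balanced.
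Afterwards we will turn $G_0$ into an ordinary graph of maximum degree 3.

Let $\Delta=200$, and let $N$ be a large integer.
Let $r$ be the largest integer satisfying
\begin{equation}
\label{eqn:r}
(\Delta-1)^{2r}\le \sqrt N/\log^4 N .
\end{equation}
Note that $2r\le(\ln N)/10$.
The construction is based on the following graph, whose existence we prove at the end of the section.

\begin{lem}
\label{lem:skeleton}
For all large $N$, there is a simple graph $H$ with $N$ vertices, maximum degree at most $\Delta$, and at least $\Delta N/2-N/\log^2N$ edges, such that
\begin{itemize}
\item[(a)] $H$ has no cycle of length at most $4r$;
\item[(b)] every set of $v$ vertices, where $1\le v\le\sqrt N$, spans fewer than $(1+\frac1{2r})v$ edges.
\end{itemize}
\end{lem}

We call the vertices of $H$ \emph{blocks}.
In $G_0$, each block is replaced by a complete graph on $\Delta+1$ vertices with all edges even.
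One of these vertices is the \emph{centre}, and the others are the \emph{ports}.
Each edge of $H$ gets its own port in each of its two blocks, and these two ports are joined by two parallel edges, one even and one odd.
Some ports may remain unused.
The maximum degree of $G_0$ is at most $\Delta+2$.

Fix a parameter $\beta$ with $1/\log N\le\beta\le1/\Delta$.
In both distributions, every block $x$ independently chooses its \emph{setting} $\omega_x$, that is, the set of open edges inside it.
With probability $\beta$, the block is a \emph{hub}, and the open edges are the $\Delta$ edges at the centre.
Otherwise, they form a uniformly random perfect matching of the ports.
The components formed by these edges are called \emph{cells}.
So, a hub has one cell, and any other block has $\Delta/2$ cells; we ignore its isolated centre.
Two given ports of a block are in the same cell with probability
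\begin{equation}
\label{eqn:p}
p=\beta+\frac{1-\beta}{\Delta-1},
\qquad\text{and}\qquad
\frac1{\Delta-1}\le p\le\frac{1+\Delta\beta}{\Delta-1}\le\frac2{\Delta-1}.
\end{equation}

Let $\Gamma$ be the graph whose vertices are the cells, and in which each edge of $H$ joins the cells of its two ports.
For each edge $e$ of $H$, exactly one of the two corresponding parallel edges is open, and we denote its parity by $y_e$.
In $\nu$, the bits $y_e$ are independent and uniform.
In $\mu$, each cell gets an independent uniform colour from $\{0,1\}$, and $y_e$ is the XOR of the colours at the ends of $e$.
Clearly, every $F$ in the support of $\mu$ is balanced.

\begin{clm}
\label{clm:far}
With probability $1-o(1)$, an input $F\sim\nu$ satisfies $\fr(F)>\beta N$.
\end{clm}

\begin{proof}
If there are $h$ hubs, then $\Gamma$ has $h+(N-h)\Delta/2$ vertices, so its cycle rank is at least $99h-N/\log^2N$.
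With probability $1-o(1)$ we have $h\ge\beta N/2$, and then the rank is at least $30\beta N$.
By Lemma~\ref{lem:random}, with probability $1-o(1)$, the graph $\Gamma$ with parities $y_e$ has frustration more than $\beta N$.

The frustration of $F$ is at least as large.
Indeed, consider a set of edges whose deletion balances $F$.
For each of them that lies inside a block, choose a port it is incident to, and delete from $\Gamma$ the edge at this port, if there is one.
For each of the others, delete the corresponding edge of $\Gamma$.
Any cycle that survives in $\Gamma$ gives a surviving cycle of the same parity in $F$.
\end{proof}

Now consider a deterministic algorithm $\cA$ that makes at most
\[
Q=\Bigl\lfloor \frac{p^{-(2r-1)}}{300r^2}\Bigr\rfloor
\]
queries to $G_0$.
We will give it more information than it asks for.
We maintain a set $S$ of blocks, initially empty.
The current \emph{view} consists of $S$, the settings of all the blocks in $S$, and the bits $y_e$ for all the edges of $H$ inside $S$.
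Let $\Gamma[S]$ be the subgraph of $\Gamma$ induced by the cells of the blocks in $S$.
The view is \emph{good} if $\Gamma[S]$ is a forest, and \emph{bad} otherwise.

An \emph{$S$-path} is a walk $x_0,x_1,\dots,x_{\ell+1}$ in $H$, with $\ell\ge1$ and no repeated edges, such that $x_0,x_{\ell+1}\in S$, and the \emph{inner} blocks $x_1,\dots,x_\ell$ are distinct and lie outside $S$.
We allow $x_0=x_{\ell+1}$.
The set $S$ is \emph{saturated} if every $S$-path has at least $2r$ inner blocks.

A query of $\cA$ involves one or two blocks, and the view determines the answer once they are in $S$.
For each of them that is not yet in $S$, we perform a \emph{round}.
In a round, we first add this block to $S$.
Then, while $S$ is not saturated, we add the inner blocks of an $S$-path with fewer than $2r$ inner blocks, chosen by some fixed rule.
The set $T$ of all the blocks added in a round is determined by $H$ and the view before the round.
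Between the rounds, $S$ is saturated.

\begin{clm}
\label{clm:size}
At all times, $|S|\le14r^2Q\le\sqrt N$.
\end{clm}

\begin{clm}
\label{clm:cycle}
Let $S$ be saturated, and let $T$ be a set of at most $\sqrt N$ blocks outside $S$.
Fix the settings in $S$, and choose the settings in $T$ at random.
The probability that $\Gamma[S\cup T]$ has a cycle through a cell of $T$ is at most $2|T|p^{2r-1}$.
\end{clm}

We postpone the proofs of the two claims and first deduce the theorem.
Under $\nu$, the settings in $T$ are independent of the view before the round.
Summing over the rounds, the final view is bad with probability at most
\begin{equation}
\label{eqn:bad}
28r^2Q\cdot p^{2r-1}<1/10.
\end{equation}
Since $\cA$ is deterministic, it ends with a given attainable view iff the input agrees with this view.
If the view is good, then, given the settings, its bits $y_e$ lie on a forest, so they are independent and uniform also under $\mu$.
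Thus, each good view has the same probability under $\mu$ and $\nu$.
It follows that the acceptance probabilities of $\cA$ under $\mu$ and $\nu$ differ by at most $1/10$.
By averaging, the same holds for randomised algorithms.
By the maximality of $r$ and~\eqref{eqn:p},
\[
p^{-(2r-1)}\ge(\Delta-1)^{2r-1}\exp(-2r\Delta\beta)\ge\frac{N^{1/2-20\beta}}{\Delta^3\log^4N},
\qquad\text{so}\qquad
Q=\Omega\Bigl(\frac{N^{1/2-20\beta}}{\log^6N}\Bigr).
\]

Next, we define the ordinary base graph $G$.
Replace each vertex of $G_0$ of degree $k$ by a path on $k$ vertices, and attach one of the $k$ edges to each of them.
The edges of the path are even and always open.
Then subdivide every even edge once, giving both halves the status of the original edge, and forget the parities.
The result is a simple graph of maximum degree 3 with at most $c_1N$ edges, where $c_1$ is an absolute constant.
Take $N=\lfloor m/c_1\rfloor$, and add disjoint closed edges to get exactly $m$ edges.

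An input $F$ for $G_0$ becomes an input $F'$ for $G$, and a query to $F'$ can be answered with at most one query to $F$.
If $F$ is balanced, then $F'$ is bipartite.
Also, $\fr(F)\le(\Delta+2)\fr(F')$: instead of deleting an edge of $F'$, we can delete from $F$ the edge it came from, or all the edges at the vertex it came from.
Let $c_2=2c_1(\Delta+2)$, $\eps_0=1/(c_2\Delta)$, and $\beta=\max\{c_2\eps,\,1/\log N\}$.
By Claim~\ref{clm:far}, under $\nu$, the input $F'$ is $\eps$-far from bipartite with probability $1-o(1)$.
Hence, the acceptance probabilities of an $\eps$-tester under $\mu$ and $\nu$ differ by at least $1/3-o(1)$, and it makes more than $Q$ queries.
This gives Theorem~\ref{thm:lower} with $C=20c_2$.
\medskip

We now supply the three missing proofs.

\begin{proof}[Proof of Claim~\ref{clm:size}]
By~\eqref{eqn:r} and~\eqref{eqn:p}, we have $14r^2Q+2r\le\sqrt N$.
One step of a round adds fewer than $2r$ blocks.
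So, by induction, it suffices to prove that $|S|\le14r^2Q$ assuming $1\le|S|\le\sqrt N$.

Suppose $a\le2Q$ rounds have been started, and $k$ paths with $w\le(2r-1)k$ inner blocks in total have been added.
Then $|S|=a+w$, and $S$ spans at least $w+k$ edges.
By Lemma~\ref{lem:skeleton}(b),
\[
w+k<\Bigl(1+\frac1{2r}\Bigr)(a+w)\le\frac32a+w+\Bigl(1-\frac1{2r}\Bigr)k .
\]
Thus, $k<3ra$, and $|S|\le a+6r^2a\le14r^2Q$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:cycle}]
We start by counting walks in $H[T]$, using an eigenvalue bound of Hayes~\cite{Hayes}.
By Lemma~\ref{lem:skeleton}(b), every non-empty subgraph of $H[T]$ has a vertex of degree at most 2.
Hence, $H[T]$ has an orientation with out-degrees at most 2.
Its adjacency matrix $A$ satisfies, for every real vector $z$,
\[
|z^{\top}Az|\le\sum_{u\to v}\bigl(10z_u^2+z_v^2/10\bigr)\le(20+\Delta/10)\|z\|^2=40\|z\|^2 .
\]
So, $H[T]$ has at most $|T|\cdot40^k$ walks with $k$ edges.
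Note that $40p<1/2$ by~\eqref{eqn:p}.

Say that a walk in $H$ \emph{passes} an intermediate block if it enters and leaves it through ports of the same cell.
A cycle of $\Gamma$ projects to a closed walk in $H$ that has no repeated edges and passes at every visit to a block.
Suppose this walk lies in $S\cup T$ and visits $T$.
If it returns to some block of $T$ without visiting $S$ in between, take a shortest such piece of the walk.
Otherwise, take a piece between two consecutive visits to $S$ that goes through $T$.
We obtain one of the following:
\begin{itemize}
\item[(i)] a cycle $x_0,x_1,\dots,x_\ell=x_0$ in $H[T]$ that passes $x_1,\dots,x_{\ell-1}$;
\item[(ii)] an $S$-path $x_0,\dots,x_{\ell+1}$ whose inner blocks all lie in $T$ and are all passed.
\end{itemize}

In case (i), $\ell>4r$ by Lemma~\ref{lem:skeleton}(a).
By the same property, two blocks are joined by at most one path with $2r$ edges.
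Hence, the cycle is determined by the walk $x_0,\dots,x_{\ell-2r}$, which has $k=\ell-2r\ge1$ edges.
It passes the required blocks with probability $p^{\ell-1}=p^{k+2r-1}$.

In case (ii), $\ell\ge2r$ because $S$ is saturated.
From a block outside $S$, there is at most one path with $r$ edges that meets $S$ exactly in its last block.
Indeed, the union of two such paths would contain a cycle of length at most $2r$, or an $S$-path with fewer than $2r$ inner blocks.
Hence, the $S$-path is determined by the walk $x_r,\dots,x_{\ell+1-r}$, which lies in $H[T]$ and has $k=\ell+1-2r\ge1$ edges.
It passes its inner blocks with probability $p^\ell=p^{k+2r-1}$.

By the union bound, each case has probability at most $\sum_{k\ge1}|T|\,40^kp^{k+2r-1}\le|T|p^{2r-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
Give each of $N$ vertices $\Delta$ half-edges, and take a uniformly random perfect matching of the $M=\Delta N$ half-edges.
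We count loops and pairs of parallel edges as cycles of lengths 1 and 2.
For $\ell\le4r$, the expected number of cycles of length $\ell$ is at most
\[
\frac1{2\ell}\Bigl(\frac{N\Delta(\Delta-1)}{M-2\ell}\Bigr)^\ell\le(\Delta-1)^\ell .
\]
By~\eqref{eqn:r}, the sum over $\ell\le 4r$ is at most $2N/\log^8N$.
So, with probability $1-o(1)$, we get (a) after deleting at most $N/\log^2N$ edges.

It remains to show that (b) holds, before the deletion, with probability $1-o(1)$.
Consider a minimal set violating (b).
Let it have $v$ vertices and span $h=v+j$ edges, so that $j\ge1$ and $v\le2rj$.
By minimality, each of its vertices has degree at least 2 in it.
The $2h$ half-edges of these edges can therefore be chosen in at most $\binom\Delta2^v\binom{\Delta v}{2j}$ ways.
They are matched among themselves with probability at most
\[
\frac{(2h-1)!!}{(M-2h)^h}\le\exp(\Delta)\,\frac{2^hh!}{M^h},
\]
where we used $h\le\Delta v/2\le\Delta\sqrt N/2$.
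Hence, the expected number of such sets is at most
\[
\exp(\Delta)\frac{N^v}{v!}\binom\Delta2^{v}\binom{\Delta v}{2j}\frac{2^hh!}{M^h}
=\exp(\Delta)\cdot(\Delta-1)^v\cdot\binom{\Delta v}{2j}\cdot\frac{h!}{v!}\Bigl(\frac2M\Bigr)^j .
\]
The last three factors are at most $(\sqrt N/\log^4N)^j$, $(3\Delta r)^{2j}$, and $(2h/M)^j\le N^{-j/2}$, respectively.
Their product is $\xi^j$, where $\xi=9\Delta^2r^2/\log^4N=O(1/\log^2N)$.
Summing over $j\ge1$ and $v\le2rj$ gives $O(1/\log N)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

We prove the theorem for signed base graphs, and begin with the usual degree reduction~\cite{PY}.
There is a constant $d\ge2$ such that, for every $k$, some $k$-vertex graph of maximum degree less than $d$ has at least $j$ edges leaving every set of $j\le k/2$ vertices.
Replace each vertex of degree $k$ by such a graph, with all edges even and always open, and attach one original edge to each of its vertices.
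A balanced input stays balanced.
The frustration does not decrease, since giving one of these graphs its majority colour repairs at least as many edges as it spoils.
The new base graph has $n=2m$ vertices.

After halving $\eps$, our task is as follows.
The base graph has $n$ vertices and maximum degree at most $d$, and we have to find an open odd cycle whenever $\fr(F)>\eps n$.
We may assume that $n$ is large and $\eps\ge n^{-1/100}$; otherwise, querying all the edges costs only $\poly(1/\eps)$.

We distinguish between the \emph{base distance}, measured in $G$, and the \emph{open distance}, measured in $F$.
Let
\[
L=\Bigl\lfloor\frac{\log n}{400\log d}\Bigr\rfloor,\quad
b=d^{4L+2},\quad
\kappa=\Bigl(1+\frac\eps{4d}\Bigr)^L,\quad
q=\bigl\lceil\sqrt{n/\kappa}\,\bigr\rceil,\quad
t=\Bigl\lceil\frac{128d^2(d+1)^2\ln(2n)}{\eps^2}\Bigr\rceil .
\]
Then $b=O(n^{0.01})$, $\kappa\le n^{1/400}$, and $\kappa=\Omega(n^{c'\eps})$ for a constant $c'>0$.
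There are at most $b$ vertices within base distance $4L$ of a vertex $x$, and at most $b$ edges incident to them.
To \emph{inspect} $x$ means to query all these edges.

Each vertex has slots $0,1,\dots,d$.
Its edges occupy distinct slots, and slot 0 is empty.
In one step, a \emph{random walk} picks a slot uniformly.
It moves along the edge in this slot if there is one and it is open, and stays in place otherwise.
A step costs at most one query.
One \emph{trial} of the tester is the following.
\[
\fbox{\parbox{.9\textwidth}{
\begin{enumerate}
\item Pick a uniformly random vertex $s$, and inspect it.
\item Run a number of independent random walks of length $2t$ from $s$, this number being Poisson with mean $q$.
Let $Y$ be the set of their endpoints, and let $U$ be the set of vertices within base distance $4L$ of $Y$.
\item Repeat $q$ times:
\begin{enumerate}
\item Walk $t$ steps from $s$ to a vertex $z$, and then $t$ more steps to a vertex $x$.
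\item If $x\in U$, run fresh walks of length $t$ from $z$, until one of them ends in $U$ or $b$ of them have been run.
If none of them ends in $U$, inspect $x$.
\end{enumerate}
\item Reject if the open edges seen so far contain an odd cycle.
\end{enumerate}
}}
\]

A balanced input is never rejected.
The purpose of step 3(b) is to ignore those arrivals in $U$ that were likely anyway; inspecting all of them could cost more than $\sqrt n$.

\begin{lem}
\label{lem:cost}
On every input, the expected number of queries in a trial is $O(qt)$.
\end{lem}

\begin{proof}
Steps 1 and 2 take $b+2qt$ queries in expectation, and $b=O(q)$.
In an iteration of step 3, fix $z$, and let $\rho$ be the probability that a walk of length $t$ from $z$ ends in $U$.
If $\rho=0$, step 3(b) does nothing.
Otherwise, we have $x\in U$ with probability $\rho$, and then the expected number of fresh walks is at most $1/\rho$.
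The vertex $x$ is inspected with probability $\rho(1-\rho)^b\le1/b$.
So, the expected cost of the iteration is at most $3t+1$.
\end{proof}

\begin{lem}
\label{lem:trial}
If $\fr(F)>\eps n$, then a trial rejects with probability $\Omega(\eps^6)$.
\end{lem}

The theorem follows from these two lemmata.
We run $O(\eps^{-6})$ trials, enough to reject with probability $5/6$, and we stop and accept if the number of queries exceeds six times the bound on its expectation.
The total is $O(\eps^{-6}qt)=O(\eps^{-8}n^{1/2-c'\eps/2}\log n)$ queries.
\medskip

Towards Lemma~\ref{lem:trial}, let $P_a(u,x)$ be the probability that a walk of length $t$ from $u$ ends in $x$ and has parity $a$.
Define
\[
P=P_0+P_1,\qquad W(u,x)=\min\{P_0(u,x),P_1(u,x)\},\qquad \varphi_u(x)=P_0(u,x)-P_1(u,x).
\]
The matrices $P$ and $W$ are symmetric, and $\|\varphi_u\|_1=1-2\sum_xW(u,x)$.
Consider the vertices within open distance $L$ of a vertex $x$.
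We call $x$ \emph{rich} if there are at least $\kappa$ of them, and \emph{spoilt} if they span an open odd cycle.
Let $\delta=\eps/(32d)$.

\begin{lem}
\label{lem:overlap}
If $\fr(F)>\eps n$, then either at least $\eps n/(4d)$ vertices are spoilt, or
\[
\sum_{x\text{ rich}}\ \sum_zW(z,x)\ge2\delta n .
\]
\end{lem}

The proof combines three known tools: the entropy method for random walks (see, e.g.,~\cite{BDKY}), ball growing~\cite{Awerbuch}, and correlated sampling~\cite{KT}.
Entropy and correlated sampling are also used together by Yoshida~\cite{Yoshida} in testing constraint satisfaction problems.

\begin{proof}
First, we show that
\begin{equation}
\label{eqn:smooth}
\sum_{uv\in F}\bigl\|\varphi_u-(-1)^{\chi(uv)}\varphi_v\bigr\|_1\le\eps n/8 .
\end{equation}
Start a walk in a uniformly random vertex $u$.
Let $i$ be the slot picked in the first step, and let $Z_j$ consist of the position and the parity of the walk after $j$ steps.
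Let $h_j$ be the entropy of $Z_j$ given $u$, in nats.
The position after one step is uniform, so the entropy of $Z_{j+1}$ given $u$ and $i$ is $h_j$.
Therefore, $I(i;Z_{j+1}\mid u)=h_{j+1}-h_j$.
These quantities do not increase with $j$, by the data processing inequality, and their sum is at most $\ln(2n)$.
Hence, $I(i;Z_{t+1}\mid u)\le\ln(2n)/t$.

Let $D_{u,i}$ be the distribution of $Z_{t+1}$ given $u$ and $i$, and let $D_u$ be its average over $i$.
By Pinsker's and Jensen's inequalities, the average of $\|D_{u,i}-D_u\|_1$ over all $(u,i)$ is at most $\sqrt{2\ln(2n)/t}$.
If an open edge $uv$ is in slot $i$ of $u$, then its term in~\eqref{eqn:smooth} is at most
\[
\|D_{u,0}-D_{u,i}\|_1\le\|D_{u,0}-D_u\|_1+\|D_{u,i}-D_u\|_1 .
\]
Each pair of a vertex and a slot is used here by at most $d$ edges.
So, the sum is at most $d(d+1)n\sqrt{2\ln(2n)/t}\le\eps n/8$.

Now assume that both alternatives of the lemma fail.
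Then fewer than $\eps n/(4d)$ rich vertices $x$ have $\sum_zW(x,z)\ge1/4$.
We will balance $F$ by deleting at most $\eps n$ edges, which is a contradiction.
Remove these rich vertices and all the spoilt ones.
This deletes at most $\eps n/2$ edges.

While a vertex $x$ that is not rich remains, let $B_j$ be the ball of radius $j$ around $x$ in the remaining part of $F$.
For some $j<L$, at most $\eps|B_j|/4$ remaining edges leave $B_j$.
Otherwise, $|B_{j+1}|\ge(1+\frac\eps{4d})|B_j|$ for all $j<L$, and $x$ would be rich.
Delete these edges, and put $B_j$ aside.
It is balanced, because $x$ is not spoilt.
In total, this deletes at most $\eps n/4$ edges.

Every vertex $u$ that still remains has $\|\varphi_u\|_1\ge1/2$.
Take an infinite sequence of independent uniform pairs $(x,\tau)\in V\times[0,1]$.
A vertex $u$ finds the first pair with $\tau<|\varphi_u(x)|$, and takes colour 0 if $\varphi_u(x)>0$, and colour 1 otherwise.
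For a remaining edge $uv$, let $\psi=(-1)^{\chi(uv)}\varphi_v$, and consider the first pair with $\tau<\max\{|\varphi_u(x)|,|\psi(x)|\}$.
The edge is not violated if $\tau$ is below both absolute values and $\varphi_u(x)$ and $\psi(x)$ have the same sign.
So, it is violated with probability at most
\[
\frac{\sum_x|\varphi_u(x)-\psi(x)|}{\sum_x\max\{|\varphi_u(x)|,|\psi(x)|\}}\le2\|\varphi_u-\psi\|_1 .
\]
By~\eqref{eqn:smooth}, some colouring violates at most $\eps n/4$ remaining edges, and we delete them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trial}]
If $s$ is spoilt, step 1 finds an odd cycle.
So, we may assume that the second alternative of Lemma~\ref{lem:overlap} holds.
Let $\theta=n^{-4/5}$.
Call a pair $(z,x)$ \emph{heavy} if $P(z,x)>\theta$, and \emph{light} otherwise.
The pairs of one of the two kinds contribute at least $\delta n$ to the sum in Lemma~\ref{lem:overlap}.
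We will use that $\delta=\Omega(n^{-0.01})$, and that $1-\exp(-\lambda)\ge\min\{1,\lambda\}/2$ for $\lambda\ge0$.

Suppose first that the heavy pairs do.
With probability at least $\delta/2$, the vertex $s$ is such that the sum of $W(s,x)$ over the heavy pairs $(s,x)$ is at least $\delta/2$.
This sum has at most $1/\theta$ terms.
The numbers of walks in step 2 that are at $x$ with parity $a$ after $t$ steps are independent Poisson variables with means $qP_a(s,x)$.
So, the events that $x$ is reached with both parities are independent, and their probabilities sum to at least
\[
\frac14\sum_x\min\{1,qW(s,x)\}^2\ge\frac14\min\{1,\,q^2\theta\delta^2/4\}=\frac14 .
\]
Each of these events gives an odd closed walk.
Hence, the trial rejects with probability $\Omega(\delta)$.

Now suppose that the light pairs contribute at least $\delta n$.
Let $R(s,z)=P(s,z)$ if the pair $(s,z)$ is light, and let $K(z,x)=W(z,x)$ if $(z,x)$ is light and $x$ is rich.
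All other entries of $R$ and $K$ are 0.
Define the measure
\[
\pi_s(x)=\sum_zR(s,z)K(z,x).
\]
Let $w(z)=\sum_xK(z,x)$.
As $R$ is symmetric and $R\ge K$, we have $\sum_sR(s,z)\ge w(z)$.
Therefore,
\[
\sum_s\pi_s(V)\ge\sum_zw(z)^2\ge\delta^2n .
\]
Let $\gamma=\delta^2/2$.
Since $\pi_s(V)\le1$, we have $\pi_s(V)\ge\gamma$ with probability at least $\gamma$.
Fix such an $s$, and write $\pi=\pi_s$.
The measure $\pi$ is supported on rich vertices.
Each value $\pi(x)$ is at most $\theta$, and at most the probability that a walk of length $2t$ from $s$ ends in $x$.

Take a maximal family of disjoint balls of open radius $L$ with rich centres.
There are at most $n/\kappa$ of them, and every rich vertex is within open distance $2L$ of a centre.
This gives a partition of the rich vertices into at most $n/\kappa$ \emph{classes}, such that any two vertices of a class are within open distance $4L$.
Each class $X$ has $\pi(X)\le\theta b\le1/q$.

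Let $Y^*\subseteq U$ be the union of the classes that meet $Y$.
The classes meet $Y$ independently, a class $X$ with probability at least $q\pi(X)/2$.
By the Cauchy--Schwarz inequality,
\[
\mathbb E\,\pi(Y^*)\ge\frac q2\sum_X\pi(X)^2\ge\frac{q\gamma^2\kappa}{2n}\ge\frac{\gamma^2}{2q}=\Omega(n^{-0.54}).
\]
The variance of $\pi(Y^*)$ is at most $\theta b=O(n^{-0.79})$ times its expectation.
By Chebyshev's inequality, with probability $1-o(1)$, step 2 results in
\begin{equation}
\label{eqn:step2}
\pi(Y^*)\ge\frac{\gamma^2}{4q}
\qquad\text{and}\qquad
|U|\le b|Y|\le2qb .
\end{equation}
Fix such an outcome of step 2.

Call a vertex $z$ \emph{crowded} if $\sum_{x\in U}P(z,x)>1/(2b)$.
As $P$ is doubly stochastic, at most $2b|U|$ vertices are crowded.
All the entries of $R$ and $K$ are at most $\theta$, so the crowded vertices $z$ contribute at most
\[
2b|U|\cdot\theta\cdot\theta|U|\le8q^2b^3\theta^2=O(n^{-0.57})
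\]
to $\pi(Y^*)$.
Together with~\eqref{eqn:step2}, this gives
\begin{equation}
\label{eqn:uncrowded}
\sum_{z\text{ not crowded}}\ \sum_{x\in Y^*}R(s,z)K(z,x)\ge\frac{\gamma^2}{8q}.
\end{equation}

For each $x\in Y^*$, fix a walk of step 2 that ends in the class of $x$, and extend it to $x$ by an open path with at most $4L$ edges.
Let $a(x)$ be the parity of the extended walk.
Consider an iteration of step 3.
Its first $t$ steps lead to $z$ with probability at least $R(s,z)$.
Whatever their parity is, the next $t$ steps lead to $x$ with total parity different from $a(x)$ with probability at least $K(z,x)$.
If $z$ is not crowded, then all the $b$ fresh walks miss $U$ with probability at least $1/2$.
In this case $x$ is inspected, which reveals the fixed path, and the tester has seen an odd closed walk.

By~\eqref{eqn:uncrowded}, this happens with probability at least $\gamma^2/(16q)$ in each of the $q$ independent iterations.
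Taking the choice of $s$ into account, the trial rejects with probability $\Omega(\gamma^3)=\Omega(\eps^6)$.
\end{proof}

\section{The Case of Cycle-Freeness}
\label{sec:cycles}

With two-sided error, cycle-freeness of bounded-degree graphs can be tested with $\poly(1/\eps)$ queries~\cite{GR02}.
A tester with one-sided error, however, has to find a cycle, and both of our arguments apply to it.

\begin{thm}
\label{thm:cycles}
The bounds of Theorems~\ref{thm:lower} and~\ref{thm:upper} also hold for $\eps$-testing cycle-freeness with one-sided error, possibly with a different constant $c>0$.
\end{thm}

\begin{proof}
For the upper bound, we use the reduction of Czumaj et al.~\cite{CGRSSS}.
If $\eps m<10$, we query all the edges.
Otherwise, we assign independent uniform parities to the edges of the base graph.
If $F$ is $\eps$-far from cycle-free, its cycle rank exceeds $\eps m$.
By Lemma~\ref{lem:random}, we have $\fr(F)>\eps m/30$ with probability at least $31/32$.
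We run the tester of Section~\ref{sec:upper} twice with proximity parameter $\eps/30$.
It rejects such an input with probability at least $8/9$, and it never rejects a forest.

For the lower bound, take the graph $G$ and the distribution $\nu$ from Section~\ref{sec:lower}.
With probability $1-o(1)$, the input $F'$ is $\eps$-far from bipartite, hence also from cycle-free.
A one-sided tester can reject only after it has seen an open cycle, since otherwise its answers agree with a forest.
Each cell corresponds to a tree in $F'$, so an open cycle in $F'$ yields a cycle in $\Gamma$.
All the edges of the latter have been queried, so it lies in $\Gamma[S]$, and the view is bad.
By~\eqref{eqn:bad}, with at most $Q$ queries this happens with probability less than $1/10$.
\end{proof}

\end{document}
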